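\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\win}{W_{\rm in}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\title{Finite lattice kinetic equations on small lattices\\ and for long kinetic times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finite lattice kinetic equations of Lukkarinen, Pirnes and Vuoksenmaa for bosons, fermions and the discrete NLS. Their well-posedness theorem holds for short kinetic times, in dimensions $d\ge3$, on lattices of side length $L\gtrsim\lambda^{-p}$ with $p>2d/(d-2)$, where $\lambda$ is the coupling. We prove uniform well-posedness for all $d\ge2$ and $p>2(d+1)/(3d-1)$. In three dimensions this replaces $p>6$ by $p>1$. Any $p>0$ suffices if the dimension is large enough. For the equation with memory, only supremum norms of the data and of the Fourier transformed potential enter. For H\"older data, the solutions exist and converge on every interval on which the limiting kinetic equation has a solution; for fermions this covers all kinetic times. We also characterize uniform well-posedness by a resonance count, which shows that $d\ge2$ and $p\ge2/d$ are necessary.
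\end{abstract}

\section{Introduction}

Kinetic theory predicts that, on times of order $\lambda^{-2}$, the covariance of a weakly interacting field follows an equation of Boltzmann type. For the nonlinear Schr\"odinger equation on a continuum torus of size $L=\lambda^{-p}$, this was proved by Deng and Hani, first for $p=1$ and short kinetic times \cite{DH1}, and later for $p>1$ on the lifespan of the kinetic solution \cite{DH2}. On a lattice, the kinetic prediction for equilibrium time correlations has been verified for the discrete NLS \cite{LS} and for fermions \cite{MNST}.

As a step towards the nonequilibrium lattice problem, Lukkarinen, Pirnes and Vuoksenmaa \cite{LPV} introduced the \emph{finite lattice kinetic equations}. These result from truncating the cumulant hierarchy at fixed $L$ and $\lambda$; see \cite{LP} for the quantum case. Their solutions are intended as reference solutions for the full hierarchy, so one needs bounds which are uniform in $L$ and $\lambda$. The main theorem of \cite{LPV} gives such bounds for a short kinetic time if $d\ge3$ and $\lambda^{-2}\lesssim L^\gamma$ with $\gamma<1-2/d$. We know of no later improvement. Longer times and convergence to the kinetic equation are left open there. The closest work on the limiting equation is that of Lukkarinen, Mei and Spohn \cite{LMS}, who construct the collision measure and global fermionic solutions for nearest neighbour hopping in $d\ge3$.

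Both works rest on the decay of the free propagator. On a finite lattice this decay ends at times of order $L$, when a wave has travelled around the system. At later times one must show that the discrete quasi-resonances are equidistributed, as was done for quadratic dispersion in \cite{BGHS}. We prove such a result for the cosine dispersion, uniformly in the external momentum, and show that it controls the nonlinear equations for as long as the kinetic solution exists.

\subsection{The lattice equations and their kinetic limit}

Let $\T=\R/\Z$, let $\Lambda^*=(L^{-1}\Z/\Z)^d$ with $L\ge2$, and let $\omega(k)=c_0-\sum_{j=1}^d\cos 2\pi k_j$. We parametrize the momentum conserving quartets by $k_0$ and $y=(y',y'')$:
\[
k_2=k_0+y',\qquad k_3=k_0+y'',\qquad k_1=k_0+y'+y''.
\]
A quartet is \emph{trivial} if $y'=0$ or $y''=0$. The symbol $\E$ denotes the average over $y\in(\Lambda^*)^2$ at fixed $k_0$. Let $\widehat V$ be the real-valued Fourier transform of the interaction potential. With $W_j=W(k_j)$, set
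\begin{align*}
\Omega&=\omega(k_0)+\omega(k_1)-\omega(k_2)-\omega(k_3),\qquad B=\big(\widehat V(y'')+\theta\widehat V(y')\big)^2,\\
P[W]&=\theta(W_1W_2W_3+W_0W_2W_3-W_0W_1W_3-W_0W_1W_2)+q(W_2W_3-W_0W_1).
\end{align*}
The choices $(q,\theta)=(0,+),(1,+),(1,-)$ give the discrete NLS, bosons and fermions. Note that $P[W]$ vanishes on trivial quartets. For a function $f$ of the quartet, define the Dirichlet and Fej\'er means
\[
\D_Sf=\E\Big[\frac{\sin S\Omega}{\Omega}f\Big]=\frac12\int_{-S}^S\E[e^{is\Omega}f]\,ds,\qquad
\F_Sf=\E\Big[\frac{1-\cos S\Omega}{S\Omega^2}f\Big]=\frac1S\int_0^S\D_sf\,ds .
\]
The two equations of \cite{LPV} are
\begin{align}
W_T&=\win+\int_0^T\D_{(T-t)\lambda^{-2}}(BP[W_t])\,dt,\label{eq:M}\\
W_T&=\win+\int_0^T\D_{T_0\lambda^{-2}}(BP[W_t])\,dt.\label{eq:C}
\end{align}
The first is the truncated hierarchy itself. In the second, the memory has been replaced by a constant $T_0>0$. Their formal limit is the kinetic equation on $\T^d$,
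\begin{equation}\label{eq:K}
\overline W_T=\win+\int_0^T\D_\infty(BP[\overline W_t])\,dt,\qquad \D_\infty f=\pi\int_{\T^{2d}}\delta(\Omega)f\,dy .
\end{equation}
Lemma \ref{lem:coll} defines $\D_\infty$ as a bounded operator on continuous functions for all $d\ge2$. Hence \eqref{eq:K} is locally well-posed in $C(\T^d)$ when $\widehat V$ is continuous.

\section{Main results}

Let $n_d$ be the largest integer $n$ with $n^2(n+1)\le d$, and put
\[
\gamma_d=\max\Big(\frac{3d-1}{d+1},\,n_d\Big).
\]
Thus $\gamma_2=5/3$, $\gamma_3=2$, $\gamma_4=11/5$, and $\gamma_d\to\infty$. The results hold for all three models. Solutions are continuous in time, and data are real unless stated otherwise.

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $d\ge2$ and $1\le\gamma<\gamma_d$.
\begin{enumerate}
\item There is $c=c(d,\gamma)>0$ with the following property. Suppose that
\[
T_*\lambda^{-2}\le L^\gamma,\qquad T_*\|\widehat V\|_\infty^2(1+A)^2\le c .
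\]
Then for $\|\win\|_\infty\le A$, equation \eqref{eq:M} has a unique solution on $[0,T_*]$, and $\|W_T\|_\infty\le2\|\win\|_\infty$. The map $\win\mapsto W_T$ has Lipschitz constant at most $2$ on this ball.
\item Let $0<\alpha<1$ and $A\ge1$. There is $T_*=T_*(d,\gamma,\alpha,A)>0$ such that, if $T_0\lambda^{-2}\le L^\gamma$ and $\|\win\|_{C^\alpha},\|\widehat V\|_{C^\alpha}\le A$, then \eqref{eq:C} has a unique solution on $[0,T_*]$, and $\|W_T\|_\infty\le2A$.
\end{enumerate}
\end{theorem}

The next theorem removes the restriction to short times. In it, $\win$ and $\widehat V$ are given on $\T^d$ and restricted to $\Lambda^*$.

\begin{theorem}[Long times and kinetic limit]\label{thm:lim}
Let $d\ge2$, $1\le\gamma<\gamma_d$ and $\win,\widehat V\in C(\T^d)$. Let $[0,T_*]$ be any interval on which \eqref{eq:K} has a continuous solution $\overline W$. Consider $\lambda\to0$ and any $L$ with $\lambda^{-2}\le L^\gamma$.
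\begin{enumerate}
\item For small $\lambda$, the solution of \eqref{eq:M} exists on $[0,T_*]$, and
\[
\sup_{T\le T_*}\max_{k\in\Lambda^*}|W_T(k)-\overline W_T(k)|\to0\quad\text{uniformly in }L.
\]
\item If $\win,\widehat V\in C^\alpha$, the same holds for \eqref{eq:C} with fixed $T_0$. For both equations the error is then $O(\lambda^c)$, with $c=c(d,\gamma,\alpha)>0$.
\item For fermions with $0\le\win\le1$, every $T_*<\infty$ is allowed. Moreover $0\le\overline W\le1$, so the lattice solutions obey the Pauli bounds up to the above error.
\end{enumerate}
\end{theorem}

To see what the best possible range could be, define the \emph{resonance density}
\[
\RR(S)=\max_{k_0\in\Lambda^*}\ \sup_{0<s\le S}\ s\,\E\big[B\,\ind(|\Omega|\le1/s,\ y'\ne0,\ y''\ne0)\big].
\]
Call a family of triples $(L,\lambda,V)$ \emph{uniformly well-posed} if there are $A,T_*,C>0$ such that, for each member and all complex data with $\|\win\|_\infty\le A$, equation \eqref{eq:M} has a solution on $[0,T_*]$ with $\|W_T-\win\|_\infty\le CT$.

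\begin{theorem}[Exact criterion]\label{thm:crit}
For any $d\ge1$ and any real dispersion relation, a family is uniformly well-posed if and only if $\RR(\lambda^{-2})$ is bounded on it.

For nearest neighbour hopping, $\theta=+$ and $\widehat V=1$, this requires $\lambda^{-2}=O(L^d)$ if $d\ge2$. If $d=1$, it fails along every sequence with $\lambda\to0$, $L\to\infty$ and $4\mid L$.
\end{theorem}

For $L\sim\lambda^{-p}$ the conditions compare as follows.
\[
\begin{array}{l|cccc}
 &d=2&d=3&d=4&d\to\infty\\\hline
\text{sufficient in \cite{LPV}}&\text{none}&p>6&p>4&p>2+o(1)\\
\text{sufficient here}&p>6/5&p>1&p>10/11&p>(2+o(1))d^{-1/3}\\
\text{necessary}&p\ge1&p\ge2/3&p\ge1/2&p\ge2/d
\end{array}
\]

\begin{remark}
We expect that $\gamma_d$ can be replaced by $d$, but we have not proved this. For \eqref{eq:M}, Theorem \ref{thm:crit} reduces uniform well-posedness in the remaining range to a lattice point count.

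The bounds of \cite{LPV} are stated through a weighted norm of an auxiliary oscillatory transform of $\win$, which we do not use. The explicit sufficient conditions given there imply bounds on $\|\win\|_{C^{1/3}}$ and $\|\widehat V\|_{C^{2/3}}$, so they are stronger than our hypotheses. The exponent $c$ in Theorem \ref{thm:lim} is not optimized. It does not supersede the explicit rate obtained in \cite{LPV}, on larger lattices, for the difference between \eqref{eq:M} and \eqref{eq:C}.
\end{remark}

\subsection{Norms and notation}

The norm $\|\cdot\|_{C^\alpha}$ is the supremum norm plus the H\"older seminorm in the momentum variables. The $\ell^p$ norms $\|\cdot\|_p$ on $\Lambda^*$ use the normalized counting measure. For functions of time we use the algebra norm
\[
\|f\|_{\beta,T}=\sup_{0\le t\le T}\|f_t\|_\infty+\sup_{0\le t<t'\le T}\frac{\|f_{t'}-f_t\|_\infty}{(t'-t)^\beta}.
\]
Constants in $\lesssim$ and $\sim$ never depend on $L$, $\lambda$ or $k_0$. The letter $\eps$ denotes an arbitrarily small exponent, and $c>0$ a constant which may change between lines.

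\subsection{Outline of the proofs}

The average $\E e^{is\Omega}$ is a product of $d$ exponential sums in two variables. We estimate each factor in mean square and pointwise in Section \ref{sec:sums}. For the mean square, pieces of the sum with different energies are almost orthogonal. This reduces the problem to nearby pairs of lattice points, and then to a volume estimate which is proved in Section \ref{sec:geom}. Differencing and Poisson summation are the classical steps of van der Corput's method \cite{GK}. A reduction to nearby pairs, in one variable, is also used in \cite[Section 3]{HB}.

A second difficulty is that the kernel of $\D_S$ has $L^1$ norm of order $\log S$. Section \ref{sec:coll} deals with this logarithm. For \eqref{eq:M} it disappears in H\"older norms in time. For \eqref{eq:C}, the linearized operator has norm $o(\log S)$ on $\ell^p$, which a polynomially small error can absorb. The theorems are proved in Section \ref{sec:proofs}.

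\section{Preliminaries}

The planar sets below which involve no lattice condition are defined by boundedly many inequalities between trigonometric polynomials of bounded degree, within a bounded number of periods. They become semialgebraic of bounded complexity after the half-angle substitution. We use the following standard consequences, which are uniform in the coefficients \cite{BCR}.
\begin{itemize}
\item Such a set meets each line in the direction $(1,0)$, $(0,1)$ or $(1,1)$ in $O(1)$ intervals. On these lines, quotients of such polynomials have $O(1)$ intervals of monotonicity.
\item Its boundary has $O(1)$ components, and therefore, by the previous item, length $O(1)$.
\item A map with two such polynomials as components takes each value at $O(1)$ points where its Jacobian is nonzero.
\end{itemize}
The counting statements are invariant under dilations.

\begin{lemma}\label{lem:1d}
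Let $f'$ be monotone and of constant sign on an interval $I$, and let $N,\tau>0$. Then
\[
|\{t\in I:\dist(f(t),N^{-1}\Z)\le\tau\}|\lesssim N\tau|I|+
\begin{cases}\tau/\kappa&\text{if }|f'|\ge\kappa,\\ (\tau/\kappa)^{1/2}&\text{if }|f''|\ge\kappa.\end{cases}
\]
\end{lemma}
\begin{proof}
We may assume $N\tau\le1/4$. The image of Lebesgue measure under $f$ has a monotone density on $f(I)$. Hence each interval $[m/N-\tau,m/N+\tau]$ has at most $O(N\tau)$ times the mass of an adjacent gap, except for at most two intervals at the end where the density is largest. For these, use the usual sublevel bound.
\end{proof}

Fix a smooth $\zeta\ge0$ of integral one supported in the unit disc, and let $\zeta_\eta=\eta^{-2}\zeta(\cdot/\eta)$. We split sums into \emph{windows} of radius $\eta$ by inserting $1=\int\zeta_\eta(n-z)\,dz$. We write $\sum_n^L$ for $L^{-2}$ times a sum over a translate of $L^{-1}\Z^2$.

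\begin{lemma}\label{lem:win}
Let $L\eta\gtrsim1$. Suppose that on $\{|n-z|\le\eta\}$ we have $|\nabla^j\chi|\lesssim_j\eta^{-j}$ for $j\ge0$, and that $\phi$ is real with $|\nabla^j\phi|\lesssim_j\eta^{-j}$ for $j\ge2$. Then for every $N$,
\[
\Big|\sum\nolimits_n^L\zeta_\eta(n-z)\chi(n)e^{i\phi(n)}\Big|\lesssim_N\big(1+\eta\dist(\nabla\phi(z),2\pi L\Z^2)\big)^{-N}.
\]
\end{lemma}
\begin{proof}
Absorb the remainder of the first order Taylor expansion of $\phi$ at $z$ into the amplitude, which remains smooth at scale $\eta$. Then apply Poisson summation.
\end{proof}

\section{Geometry of the resonance function}\label{sec:geom}

By the addition formulas, $\Omega=\sum_{j=1}^d\Omega_{\vartheta_j}(y'_j,y''_j)$ with $\vartheta_j=\pi/2-2\pi(k_0)_j$, where
\begin{gather}\label{eq:Om}
\Omega_\vartheta(n)=4\sin a_1\sin a_2\sin a_3=\cos b_1+\cos b_2+\cos b_3-\sin\vartheta,\\
a_1=\pi n_1,\quad a_2=\pi n_2,\quad a_3=\vartheta-a_1-a_2,\quad b_i=2a_i+\pi/2-\vartheta.\notag
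\end{gather}
This function is most degenerate where all three $\sin a_i$ vanish. After rescaling around these points, we are led to
\[
\Phi=r^{-3}\sin(ra_1)\sin(ra_2)\sin(ra_3)\quad\text{on}\quad\K=\{1/4\le\max_i|a_i|\le3\}.
\]
Here $0\le r\le1$, with $\Phi=a_1a_2a_3$ for $r=0$. We regard $\Phi$ as a function of $z=(a_1,a_2)$, with $a_1+a_2+a_3$ fixed. It is smooth in $(r,a_1,a_2,a_3)$, and these variables range over a compact set. Define
\[
\Gamma=\operatorname{adj}(\nabla^2\Phi)\nabla\Phi,
\]
where adj is the adjugate matrix.

\begin{lemma}\label{lem:alg}
\textup{(a)} At every zero of $\Gamma$ in $\K$, the differential $d\Gamma$ is invertible.

\textup{(b)} Let $m\in\R^2\setminus\{0\}$. If $\Psi=m\cdot\Gamma$ and its derivatives up to order two vanish at a point of $\K$, then the cubic Taylor term of $\Psi$ there is neither zero nor the cube of a linear form.
\end{lemma}
\begin{proof}
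For $r>0$ we may scale to $r=1$; the sines $\sin a_i$ then do not all vanish. Indices are cyclic. We have
\begin{gather*}
\partial_1\Phi=\sin a_2\sin(a_3-a_1),\qquad \partial_1^2\Phi=-2\sin a_2\cos(a_3-a_1),\\
\partial_1\partial_2\Phi=\sin(a_3-a_1-a_2),
\end{gather*}
and the same formulas with $1$ and $2$ exchanged. Put $Z_i=\sin a_{i+1}\sin a_{i+2}\sin(a_{i+1}-a_{i+2})$. The addition formulas give
\begin{equation}\label{eq:Z}
\Gamma=(Z_3-Z_2,\ Z_1-Z_3),\qquad\sum_iZ_i\sin^2a_i=0 .
\end{equation}
For $r=0$ these identities hold with $\sin t$ replaced by $t$.

(a) By \eqref{eq:Z}, locally $|Z|\lesssim|\Gamma|$. Suppose that $\Gamma$ vanishes together with its derivative in a direction $\xi$, where $\sum\xi_i=0$. Then the same is true of $Z$. By symmetry, assume $\sin a_3\ne0$. Exactly one of the factors $\sin a_1$ and $\sin(a_3-a_1)$ of $Z_2$ vanishes, so $\xi_1\in\{0,\xi_3\}$. Likewise $Z_1$ gives $\xi_2\in\{0,\xi_3\}$. Since $\sum\xi_i=0$, we get $\xi=0$. The argument also applies to $r=0$.

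(b) If $r=0$, the cubic term at any point is $-(m_1\xi_1+m_2\xi_2)\sum\xi_i^2$, which proves the claim. Let $r=1$. Then $\Psi=v\cdot Z$, where $v\in\R^3\setminus\{0\}$ is orthogonal to $\ind=(1,1,1)$. Put
\[
\mathsf s_i=\sin2a_i,\quad\mathsf c_i=\cos2a_i,\quad\sigma=\mathsf s\times\mathsf c,\quad v'=v\times\ind .
\]
Then $\sigma_i=\sin2(a_{i+1}-a_{i+2})$ and $4\Psi=v\cdot\sigma+v'\cdot\mathsf s$.

We first show that two of the $v_i$ must be equal. Suppose not, so that $v_1'v_2'v_3'\ne0$. On the plane $\sum\xi_i=0$ the forms $\xi_i^2$ are independent, and $(\xi_{i+1}-\xi_{i+2})^2=2|\xi|^2-3\xi_i^2$. Hence $\nabla^2\Psi=0$ means that $2v\cdot\sigma-3v_i\sigma_i+v_i'\mathsf s_i=0$ for each $i$. Summing over $i$ and using $\Psi=0$, we obtain
\begin{equation}\label{eq:jet}
v\cdot\sigma=v'\cdot\mathsf s=0,\qquad 3v_i\sigma_i=v_i'\mathsf s_i .
\end{equation}
Thus $\mathsf s=\mu_1v+\mu_2\ind$, and
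\[
0=3v_1v_2v_3\,\sigma\cdot\mathsf s=\sum_iv_{i+1}v_{i+2}v_i'\mathsf s_i^2=-\mu_2^2\,v_1'v_2'v_3' .
\]
So $\mu_2=0$. If also $\mu_1=0$, then $4Z_i=\sigma_i-\mathsf s_{i+1}+\mathsf s_{i+2}=0$, and (a) contradicts $\nabla\Psi=0$. Otherwise \eqref{eq:jet} reads $v_i\,(v\times(3\mathsf c-\ind))_i=0$. If no $v_i$ vanishes, then $3\mathsf c-\ind$ is parallel to $v$. The three points $(\mathsf c_i,\mathsf s_i)$ of the unit circle are then distinct and collinear, which is impossible. If, say, $v_3=0$, the equation for $i=1$ gives $\mathsf c_3=1/3$, contradicting $\mathsf s_3=0$.

We may therefore take $v=(1,1,-2)$. With $u=a_1-a_2$, $w=a_1+a_2$ and $\vartheta=\sum a_i$,
\[
2\Psi=\sin u\,\big(p(w)-2\cos u\big),\qquad p(w)=3\cos w-\cos(3w-2\vartheta).
\]
Zeros with $\sin u\ne0$ are simple. So at our point $\sin u=0$, $p=\pm2$ and $p'=0$. The last condition gives $\cos(3w-2\vartheta)=\pm\cos w$. As $p\ne0$, it follows that $\cos w\ne0$ and $p''=-3\cos w\pm9\cos w\ne0$. In the increments $U,Y$ of $u,w$, the cubic term of $2\Psi$ is $\pm U(\frac12p''Y^2\pm U^2)$, which is not a cube.
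\end{proof}

\begin{lemma}\label{lem:vol}
The following bounds are uniform in $0<r\le1$ and in $\sum a_i$.

\textup{(a)} $|\{z\in\K:|\Phi(z)-E|\le\rho\}|\lesssim\rho\log(1/\rho)$ for $E\in\R$ and $0<\rho\le1/2$.

\textup{(b)} Let $M,\eta>0$, with $\eta$ and $M\eta$ sufficiently small. The set of $(z,w)\in\K\times\R^2$ with
\begin{equation}\label{eq:set}
|w|\sim1,\qquad|w\cdot\nabla\Phi(z)|\le\eta,\qquad\dist(\nabla^2\Phi(z)w,M^{-1}\Z^2)\le\eta
\end{equation}
has volume $\lesssim\eta^2\log(1/\eta)\,\big(\eta^{1/2}+M\eta^{1/2}+M^2\eta\big)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:alg}(a) and compactness, there is $c_1>0$ such that $\{|\Gamma|\le c_1\}$ is covered by $O(1)$ discs on which $\Gamma$ is uniformly bi-Lipschitz.

(a) Since $|\Gamma|\lesssim|\nabla\Phi|$, the set $\{|\nabla\Phi|\le\kappa\}$ is covered by $O(1)$ discs of radius $O(\kappa)$. On $\{|\nabla\Phi|\sim\kappa\}$, integration in the direction of the larger partial derivative bounds the area in question by $O(\kappa\cdot\rho/\kappa)$. Sum over dyadic $\kappa\ge\rho$; the remainder has area $O(\rho^2)$.

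(b) Suppose that $|\nabla^2\Phi\,w-m/M|\le\eta$ with $m\in\Z^2$. Then $|m|\lesssim M$. The identity $\Gamma\cdot\nabla^2\Phi\,w=\det(\nabla^2\Phi)\,w\cdot\nabla\Phi$ gives $|\Gamma\cdot m|\lesssim M\eta$. Up to sign, the components of $\Gamma$ are two of the $2\times2$ minors of the map $w\mapsto(w\cdot\nabla\Phi,\nabla^2\Phi\,w)$. Hence, for fixed $z$ and $m$, the admissible $w$ have area $O(\eta^2/|\Gamma|)$. If $m=0$, Cramer's rule also gives $|\Gamma|\lesssim\eta$. The volume is therefore bounded by $C\eta^2$ times
\[
\int_{|\Gamma|\lesssim\eta}\frac{dz}{|\Gamma|}+\sum_{0<|m|\lesssim M}\ \int_{|\Gamma\cdot m|\lesssim M\eta}\frac{dz}{|\Gamma|}.
\]
On $\{|\Gamma|\le c_1\}$ we use $\Gamma$ as the variable of integration. This part is
\[
\lesssim\eta+\sum_{0<|m|\lesssim M}\frac{M\eta}{|m|}\log(1/\eta)\lesssim\eta+M^2\eta\log(1/\eta).
\]

On $\{|\Gamma|>c_1\}$ consider, by symmetry, the terms with $|m_2|\le|m_1|$. As $M\eta$ is small, they require $|\Gamma_2|\ge c_2>0$, and at most one $m_2$ occurs for given $z$ and $m_1$. Moreover, $t=-\Gamma_1/\Gamma_2$ satisfies $|t-m_2/m_1|\lesssim M\eta/|m_1|$. We claim that
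\begin{equation}\label{eq:slope}
|\{z\in\K:|\Gamma_2|\ge c_2,\ \dist(t,N^{-1}\Z)\le\tau\}|\lesssim N\tau+\tau^{1/2}.
\end{equation}
Taking $N=|m_1|$ and $\tau\sim M\eta/N$, and summing over $N\lesssim M$, then gives $M^2\eta+M\eta^{1/2}$, as required.

By compactness, it suffices to prove \eqref{eq:slope} near each point, uniformly for nearby parameters. If $\nabla t$ or $\nabla^2t$ is nonzero at the point, apply Lemma \ref{lem:1d} on lines in one of the directions $(1,0)$, $(0,1)$, $(1,1)$. Otherwise, let $t_*$ be the value of $t$ there. Lemma \ref{lem:alg}(b) applies to $\Gamma_1+t_*\Gamma_2=-(t-t_*)\Gamma_2$. It says that the differential of $z\mapsto\nabla^2t(z)$ is injective, so this map is uniformly bi-Lipschitz nearby. The set $\{|\nabla^2t|\sim\kappa\}$ then has diameter $O(\kappa)$. Split it according to which of the three directional second derivatives is largest. By Lemma \ref{lem:1d}, it contributes $O(N\tau)$ times its area, plus $O(\kappa(\tau/\kappa)^{1/2})$. Summing over dyadic $\kappa\lesssim1$ proves \eqref{eq:slope}.
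\end{proof}

\section{Estimates of the exponential sums}\label{sec:sums}

For $\vartheta\in\R$ and $x\in\Z^2$, let
\[
g(s)=L^{-2}\sum_{n\in(L^{-1}\Z/\Z)^2}e^{is\Omega_\vartheta(n)+2\pi ix\cdot n}.
\]
All bounds in this section are uniform in $\vartheta$ and $x$.

\subsection{The mean square}

\begin{proposition}\label{prop:L2}
We have
\[
\int_S^{2S}|g|^2ds\lesssim
\begin{cases}S^\eps\big(S^{-1/5}+S^{3/5}/L\big),&1\le S\le L^{5/3},\\ L^\eps SL^{-5/3},&S\ge L^{5/3}.\end{cases}
\]
\end{proposition}
\begin{proof}
We begin with a local estimate. Let $\chi$ be a fixed smooth real function of $(a_1,a_2,a_3)$ supported in $\{1/2\le\max|a_i|\le2\}$. Let $G(s)=\sum_n^L\chi(n)e^{is\Phi(n)+i\xi\cdot n}$, where $\xi\in\R^2$ and $L$ need not be an integer. We claim that
\begin{equation}\label{eq:loc}
\int_S^{2S}|G|^2ds\lesssim S^\eps(S^{-1/5}+X)\qquad\text{if } S\ge1,\quad X:=S^{3/5}/L\lesssim1 .
\end{equation}
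We may assume that $S$ is large.

\emph{Step 1: reduction to nearby pairs.} Take $0\le\psi\in C_c^\infty(1/2,3)$ with $\psi\ge1$ on $[1,2]$. Write $G=\int G_z\,dz$, using windows of radius $\rho=S^{-1/5}$. By the decay of $\widehat\psi$, the inner product of $G_z$ and $G_{z'}$ in $L^2(\psi(s/S)ds)$ is $O(S^{-10})$ unless $|\Phi(z)-\Phi(z')|\lesssim\rho$. Lemma \ref{lem:vol}(a) and Schur's test give
\[
\|G\|^2\lesssim\rho\log S\int\|G_z\|^2dz+S^{-10}.
\]
Expanding the square and integrating over $z$, we obtain
\begin{equation}\label{eq:pairs}
\int_S^{2S}|G|^2ds\lesssim\frac{\log S}{\rho L^2}\sum_{h\in L^{-1}\Z^2,\ |h|\le2\rho}|I_h|+S^{-10},
\end{equation}
where, with $\Delta_h(n)=\Phi(n+h/2)-\Phi(n-h/2)$,
\[
I_h=\int\psi(s/S)\sum\nolimits_n^L\chi(n+h/2)\chi(n-h/2)e^{is\Delta_h(n)}\,ds .
\]
There are $O(1+L^2/S^2)$ terms with $|h|\le1/S$. Since $|I_h|\lesssim S$, they contribute $O((X^2+S^{-4/5})\log S)$.

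\emph{Step 2: the remaining differences.} Consider a dyadic range $|h|\sim\delta$, where $\max(S^{-1},L^{-1})\lesssim\delta\lesssim\rho$. Put
\[
\eta_0=(S\delta)^{-1/2},\qquad\eta=CS^\eps\big(\eta_0+(L\delta)^{-1}\big),\qquad M=\frac{S\delta}{2\pi L}.
\]
Then $L\eta_0\gtrsim1$, $\delta^2\lesssim\eta_0$ and $M\eta\lesssim S^{\eps-1/5}$. We show that
\begin{equation}\label{eq:shell}
\sum_{|h|\sim\delta}|I_h|\lesssim S(L\delta)^2\eta^2\big(\eta^{1/2}+M\eta^{1/2}+M^2\eta\big)\log S .
\end{equation}
This is trivial unless $\eta$ is small. In that case, split $I_h$ into windows of radius $\eta_0$. Since $|\nabla\Delta_h|\lesssim\delta$, the $s$-integral makes the window at $z$ smaller than any power of $S^{-1}$ unless $|\Delta_h(z)|\le S^\eps\delta\eta_0$. For the remaining windows and each $s$, Lemma \ref{lem:win} gives the same conclusion unless
\[
\dist(s\nabla\Delta_h(z),2\pi L\Z^2)\le S^\eps/\eta_0=S^{1+\eps}\delta\eta_0 .
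\]
Now $\Delta_h=h\cdot\nabla\Phi+O(\delta^3)$ in $C^1$. So the two conditions imply \eqref{eq:set} for all $w$ within distance $c/(L\delta)$ of $sh/(S\delta)$. For fixed $s$, these discs are disjoint. Each window sum is $O(1)$, so Lemma \ref{lem:vol}(b) proves \eqref{eq:shell}.

Our choices give
\[
\frac{S\delta^2\eta^2}{\rho}\lesssim S^{2\eps}\Big(\frac\delta\rho+X^2\Big),\qquad M^2\eta\lesssim S^\eps X^2,\qquad\eta\lesssim S^\eps,\qquad\frac\delta\rho\,\eta^{1/2}\lesssim S^{\eps-1/5}.
\]
Inserting \eqref{eq:shell} into \eqref{eq:pairs} and summing over the $O(\log S)$ values of $\delta$ proves \eqref{eq:loc}.

\emph{Step 3: summation over scales.} Choose a smooth $\chi_0$, supported in $\{\max|a_i|\le2\}$, whose translates by $\pi\Z^3$ sum to one. It equals one for $\max|a_i|\le1$. With $\chi(a)=\chi_0(a)-\chi_0(2a)$ and a dyadic $r_0\sim S^{-1/3}$,
\[
\chi_0(a)=\chi_0(a/r_0)+\sum_{r_0<r\le1,\ r\text{ dyadic}}\chi(a/r).
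\]
Unfolding the partition of unity writes $g$ as $O(1)$ sums with the weight $\chi_0$, in which $\vartheta$ is shifted by multiples of $\pi$ and the phase may change sign. The term $\chi_0(a/r_0)$ contributes $O(S^{-2/3})$ to $g$, and hence $O(S^{-1/3})$ to the mean square. The term at scale $r$ is a constant times $r^2G(\pm4r^3s)$, with $L$ replaced by $rL/\pi$. By \eqref{eq:loc}, its squared norm in $L^2(S,2S)$ is
\[
\lesssim S^\eps\big(r^{2/5}S^{-1/5}+r^{9/5}S^{3/5}/L\big).
\]
The triangle inequality proves the first bound.

For the second we use the classical majorant argument. The function $\psi_1(s)=(1-|s|L^{-5/3})_+$ has a nonnegative Fourier transform. Expanding the square shows that $\int\psi_1(s-s_0)|g(s)|^2ds$ is largest when $s_0=0$ and $x=0$. In that case it is $O(L^\eps)$ by the first bound. Now cover $[S,2S]$ by intervals of length $L^{5/3}$.
\end{proof}

\subsection{Pointwise bounds}

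\begin{proposition}\label{prop:sup}
For $L\le s\le L^3$ we have $|g(s)|\lesssim L^\eps(s^{1/3}/L+s^{-1/6})$.
\end{proposition}
\begin{proof}
Let $H=Ls^{-1/3}$ and $\mu=CL^\eps/H$. We may assume $\mu\le1/2$. For $h\in\Z^2\setminus\{0\}$, put
\[
\phi_h=\frac{h}{|h|}\cdot\nabla\Omega_\vartheta,\qquad M_h=\frac{s|h|}{2\pi L^2},\qquad E_h=\{z\in\T^2:\dist(M_h\nabla\phi_h(z),\Z^2)\le\mu\}.
\]
Average the sum $g$ over shifts in a square of $\lfloor H\rfloor^2$ lattice points and apply Cauchy--Schwarz. The symmetric differences of the phase equal $2\pi LM_h\phi_h+O(1)$ in $C^1$, because $s(H/L)^3=1$. Lemma \ref{lem:win}, with windows of radius $s^{-1/3}$, therefore gives
\begin{equation}\label{eq:vdc}
|g(s)|^2\lesssim H^{-2}\Big(1+\sum_{0<|h|\le2H}|E_h|\Big).
\end{equation}
Put $h_3=-h_1-h_2$ and $x_i=\sin b_i$, with $b_i$ as in \eqref{eq:Om}. The Hessian of $\phi_h$ is a constant times the form $|h|^{-1}\sum h_ix_i\xi_i^2$, where $\xi_3=-\xi_1-\xi_2$. Its determinant is a constant times $|h|^{-2}Q_z(h)$, where
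\begin{equation}\label{eq:Q}
Q_z(h)=\sum_{i<j}h_ih_jx_ix_j .
\end{equation}
Let $N_h=\{|\det\nabla^2\phi_h|\le1/M_h\}$. We claim that
\begin{equation}\label{eq:Eh}
|E_h|\lesssim(\mu^2+\mu/M_h)\log L+\mu|N_h| .
\end{equation}

Outside $N_h$, consider the sets $\{\kappa\le|\det\nabla^2\phi_h|\le2\kappa\}$ with $1/M_h\le\kappa\lesssim1$. The image of such a set under $M_h\nabla\phi_h$ has area $O(M_h^2\kappa)$. The map is a local diffeomorphism there, so the boundary of the image lies in $O(1)$ connected sets of total length $O(M_h)$. Hence $O(M_h^2\kappa)$ integer points lie within distance $\mu$ of the image. Each accounts for an area $O(\mu^2M_h^{-2}\kappa^{-1})$ of $E_h$. This gives $O(\mu^2)$ for each of $O(\log L)$ values of $\kappa$.

Inside $N_h$, we may assume $|h_1|\sim|h_2|\sim|h|$. Indeed, permutations of $(n_1,n_2,-n_1-n_2)$ preserve the lattice and change $\mu$ only by a bounded factor. Then $|\nabla^2\phi_h|\gtrsim|x_1|+|x_2|$. Split $N_h$ according to the largest entry $\partial_j\partial_i\phi_h$ of the Hessian and its dyadic size $\kappa$. Apply Lemma \ref{lem:1d} to $\partial_i\phi_h$ on lines parallel to the $j$th axis. The lines which meet the piece form a set of measure $O(\kappa)$. So the piece contributes $O(\mu)$ times its area, plus $O(\mu/M_h)$. The part with $\kappa\le L^{-2}$ has area $O(L^{-2})=O(\mu^2)$. This proves \eqref{eq:Eh}.

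If $z\in N_h$, then $|Q_z(h)|\le\tau:=CHL^2/s$. The region $\{h\in\R^2:|h|\le2H,\ |Q_z(h)|\le\tau\}$ is bounded by $O(1)$ conic arcs, so the number of its integer points is at most its area plus $O(H)$. Lemma \ref{lem:disc} in the Appendix gives, for every $p<1/2$,
\[
\sum_h|N_h|\lesssim H+\tau^{2p}\int_{\T^2}\int_{|h|\le2H}|Q_z(h)|^{-2p}\,dh\,dz\lesssim H+\tau^{2p}H^{2-4p}.
\]
For $p$ close to $1/2$ this is $O(H+L^\eps\tau)$. Also $\sum_hM_h^{-1}\lesssim HL^2/s$. Thus $\sum_h|E_h|\lesssim L^{3\eps}(1+L^2/s)$, and \eqref{eq:vdc} completes the proof.
\end{proof}

In high dimensions we use Heath-Brown's derivative estimate \cite[Theorem 1]{HB}. If $k\ge3$, $J=k(k-1)$, $f\in C^k$, and $0<\ell\le f^{(k)}\le A\ell$ on $(0,N)$, then
\[
\Big|\sum_{j\le N}e^{2\pi if(j)}\Big|\lesssim_{A,k,\eps}N^{1+\eps}\big(\ell^{1/J}+N^{-1/J}+N^{-2/J}\ell^{-2/(kJ)}\big).
\]

\begin{lemma}\label{lem:HB}
For an integer $n\ge3$ and $L^2\le s\le L^n$, we have $|g(s)|\lesssim L^{\eps-1/(n(n+1))}$.
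\end{lemma}
\begin{proof}
By \eqref{eq:Om}, $g$ is the average of $F_1(n_1)F_2(n_2)F_3(n_1+n_2)$ with $|F_i|=1$. By Parseval's theorem, it is bounded by the largest Fourier coefficient of $F_3$. These coefficients have the form $L^{-1}\sum_{j\le L}e^{2\pi if(j)}$, where $f(j)$ is $\frac s{2\pi}\cos(2\pi j/L+b)$ plus an affine function.

Choose $4\le k\le n+1$ with $L^{k-2}\le s\le L^{k-1}$. Apart from $O(1)$ terms, the sum splits into intervals of length $O(\kappa L)$ on which $|f^{(k)}|\sim\ell=\kappa sL^{-k}$, with $O(1)$ intervals for each dyadic $\kappa\in[1/L,1]$. Since $\kappa L^{-2}\le\ell\le L^{-1}$ and $k\ge4$, each interval contributes $O(L^{1+\eps-1/J})$.
\end{proof}

\subsection{Integrability in time}

\begin{proposition}\label{prop:main}
Let $d\ge2$ and $1\le\gamma<\gamma_d$. There is $c>0$ such that, uniformly in $k_0\in\T^d$, $x\in\Z^{2d}$ and $1\le S\le L^\gamma$,
\[
\int_{S\le|s|\le L^\gamma}\big|\E\,e^{is\Omega+2\pi ix\cdot y}\big|\,ds\lesssim S^{-c}.
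\]
\end{proposition}
\begin{proof}
The average is a product of $d$ sums of the type $g$. By H\"older's inequality and conjugation, it suffices to bound the integral of $|g|^d$ over $[S,\min(2S,L^\gamma)]$ by $CS^{-c}$. If $d=2$ or $S\le L^{3/2}$, this follows from Proposition \ref{prop:L2} and $|g|\le1$.

Let $d\ge3$ and $L^{3/2}\le S\le L^{\gamma'}$, where $\gamma'<(3d-1)/(d+1)$. Propositions \ref{prop:L2} and \ref{prop:sup} give the bound
\[
L^\eps\big(1+SL^{-5/3}\big)\big(S^{1/3}/L+S^{-1/6}\big)^{d-2}.
\]
For $S\le L^2$ this is $\lesssim L^\eps(S^{-1/6}+S^{(8-d)/6}L^{-5/3})$. For $S\ge L^2$ it is $\lesssim L^\eps(S^{d+1}/L^{3d-1})^{1/3}$. Both are bounded by a negative power of $L$; for $d=3$ we use $\gamma'<2$.

It remains to consider $\gamma_d=n_d>(3d-1)/(d+1)$. Then $n_d\ge3$, and the range $S\le L^2$ has been covered. By Lemma \ref{lem:HB}, the integral over $[L^2,L^\gamma]$ is $O(L^{\gamma+\eps-n_d})$.
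\end{proof}

\section{Estimates of the collision operators}\label{sec:coll}

Except in Lemma \ref{lem:mem}, we assume $d\ge2$ and $1\le\gamma<\gamma_d$.

\subsection{The limiting operator}

The construction of $\D_\infty$ from trigonometric polynomials follows \cite{LMS}, with Proposition \ref{prop:main} in place of their dispersive assumption.

\begin{lemma}\label{lem:coll}
Let $0<S\le L^\gamma$.

\textup{(a)} We have $\F_S1\lesssim1$, $\RR(S)\lesssim\|\widehat V\|_\infty^2$ and $\E|\Omega^{-1}\sin S\Omega|\lesssim\log(2+S)$.

\textup{(b)} The limit
\[
\D_\infty f=\lim_{s\to\infty}\int_{\T^{2d}}\frac{1-\cos s\Omega}{s\Omega^2}f\,dy
\]
defines a bounded positive operator $C(\T^{3d})\to C(\T^d)$. For $0<\alpha<1$ there is $c>0$ such that
\[
\|\D_Sf-\D_\infty f\|_\infty+\|\F_Sf-\D_\infty f\|_\infty\lesssim(1+S)^{-c}\|f\|_{C^\alpha}.
\]

\textup{(c)} For all sufficiently small $\alpha>0$, the operator $\D_\infty$ is bounded from $C^\alpha$ to $C^\alpha$.
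\end{lemma}
\begin{proof}
(a) The first bound is Proposition \ref{prop:main} with $x=0$. The kernel of $\F_s$ is nonnegative, and at least $s/4$ where $|\Omega|\le1/s$. Hence $\E\ind(|\Omega|\le1/s)\lesssim1/s$ for $s\le L^\gamma$. This gives the second bound and, by dyadic summation, the third.

(b) By Fatou's lemma, Proposition \ref{prop:main} also holds for $L=\infty$, with $\E$ replaced by the integral. So the limit exists, uniformly in $k_0$, for trigonometric polynomials. The approximating operators are positive and bounded on $f=1$. Therefore the limit exists for all continuous $f$.

For the rate we may assume $S\ge1$. Let $f=e^{2\pi ix\cdot y}$ with $|x|\lesssim N$, $N\ge1$, and put $S_1=S^{1/(3\gamma)}\le L^{1/3}$. The Riemann sum $\E[e^{is\Omega}f]$ differs from the integral by $O((N+|s|)/L)$. Using this for $|s|\le S_1$, and Proposition \ref{prop:main} for $|s|\ge S_1$, we get $|\D_Sf-\D_\infty f|\lesssim NS^{-c}$. By Jackson's theorem and (a), a general $f$ satisfies
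\[
|\D_Sf-\D_\infty f|\lesssim\big(N^{2d+1}S^{-c}+N^{-\alpha}\log(2+S)\big)\|f\|_{C^\alpha}.
\]
Take $N$ to be a small power of $S$. Averaging gives the bound for $\F_S$.

(c) We first show that the measure defining $\D_\infty f(k_0)$ gives mass $O(\rho^c)$ to $\{|\nabla_y\Omega|\le\rho\}$. On this set, the angles of the first coordinate satisfy $|\sin a_2\sin(a_3-a_1)|\lesssim\rho$. Its indicator is thus bounded by a sum $\chi$ of two periodic triangle functions of width $O(\rho^{1/2})$, one in $a_2$ and one in $a_3-a_1$. The Fourier coefficients of $\chi$ have bounded $\ell^1$ norm, and $\int\chi\lesssim\rho^{1/2}$. Hence $\D_\infty\chi\lesssim s\rho^{1/2}+s^{-c}$ for every $s\ge1$, which gives the claim.

Take a smooth dyadic partition of unity $\chi_\rho$ supported where $|\nabla_y\Omega|\sim\rho$. Then $|\D_\infty(\chi_\rho f)|\lesssim\rho^c\|f\|_\infty$. For any smooth kernel $F$, integration by parts gives
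\[
\partial_{k_0}\int F(\Omega)\chi_\rho f\,dy=\int F(\Omega)\Big[\partial_{k_0}(\chi_\rho f)-\nabla_y\cdot\Big(\chi_\rho f\,\partial_{k_0}\Omega\,\frac{\nabla_y\Omega}{|\nabla_y\Omega|^2}\Big)\Big]dy .
\]
So $\D_\infty(\chi_\rho f)$ has Lipschitz constant $O(\rho^{-2}\|f\|_{C^1})$. By interpolation, its $C^\alpha$ norm is $O(\rho^{c(1-\alpha)-2\alpha}\|f\|_{C^\alpha})$. This is summable over $\rho$ when $\alpha$ is small.
\end{proof}

\subsection{The memory operator}

For $f_t$ vanishing on trivial quartets, let $\M f(T)=\int_0^T\D_{(T-t)\lambda^{-2}}(Bf_t)\,dt$.

\begin{lemma}\label{lem:mem}
For any dimension and dispersion relation, $0<\beta<1$ and $0<T\le1$,
\[
\|\M f\|_{\beta,T}\lesssim_\beta\RR(\lambda^{-2})\,T^{1-\beta}\|f\|_{\beta,T}.
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is real and $\|f\|_{\beta,T}=1$. Write $\RR=\RR(\lambda^{-2})$, $\nu=\Omega/\lambda^2$ and $J(t)=\int_0^te^{i\nu(t-t')}f_{t'}\,dt'$. Then
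\[
\M f=\E[B\Omega^{-1}\operatorname{Im}J],\qquad(\operatorname{Im}J)'=\nu\operatorname{Re}J .
\]
Clearly $|J|\le T$. Shifting $t'$ by half a period gives $|J|\lesssim|\nu|^{-1}+T|\nu|^{-\beta}$. Hence, for $0\le t<t+h\le T$,
\[
|\operatorname{Im}J(t+h)-\operatorname{Im}J(t)|\lesssim T\min\big(1,(T|\nu|)^{-\beta}\big)\min(1,h|\nu|).
\]
The nontrivial quartets with $|\nu|\le1/T$ have $B$-weighted mass at most $\RR\lambda^2/T$. They contribute $O(\RR h)$ to the increment of $\M f$. On each shell $T|\nu|\sim2^j$, $j\ge0$, the nontrivial quartets have mass $O(\RR)$ with the weight $B/|\Omega|$. The shells therefore contribute
\[
\lesssim\RR T\sum_{j\ge0}2^{-j\beta}\min(1,2^jh/T)\lesssim\RR T^{1-\beta}h^\beta .
\]
Since $\M f(0)=0$, the lemma follows.
\end{proof}

\subsection{The linearized operator without memory}

\begin{lemma}\label{lem:lin}
Let $3\le S\le L^\gamma$, $\|\phi\|_{C^\alpha(\T^{3d})}\le1$ and $j\in\{1,2,3\}$. Define $Ku=\D_S(\phi\,u(k_j))$. For $2\le p<\infty$ there is $c_p>0$ such that
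\[
\|Ku\|_\infty\lesssim S^{1/p}\log S\,\|u\|_p,\qquad\|Ku\|_p\lesssim(\log S)^{1-c_p}\|u\|_p .
\]
\end{lemma}
\begin{proof}
The kernel is bounded by $S$ and has mass $O(\log S)$, and $k_j$ is uniformly distributed under $\E$. So the first bound is H\"older's inequality.

The symmetries of a quartet preserve $|\Omega|$ and can move any of its momenta to any other. Hence the mass bounds of Lemma \ref{lem:coll}(a) hold with any one momentum fixed. By Schur's test, $K$ has norm $O(\|\phi\|_\infty\log S)$ on $\ell^2$ and on $\ell^\infty$.

If $\phi$ is a character, the norm on $\ell^2$ is $O(1)$, by the usual argument for $L^4$ Strichartz estimates. Indeed, $\phi$ is then a product of unimodular functions of the individual momenta, and
\[
|\langle v,Ku\rangle|\le\int_{-S}^S\sum_{x\in(\Z/L\Z)^d}|U_{f_0}U_{f_1}U_{f_2}U_{f_3}|\,ds,\qquad U_f=L^{-d}\sum_kf(k)e^{is\omega(k)+2\pi ik\cdot x}.
\]
Here $|f_0|=|v|$, $|f_j|=|u|$, and the other two functions are unimodular. For $|f'|=1$, insertion of the weight $(1-|s|/2S)_+$ gives
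\[
\int_{-S}^S\sum_x|U_fU_{f'}|^2ds\le4L^{-d}\sum_{k_0}\F_{2S}\big(|f(k_0)||f(k_2)|\big)\lesssim\|f\|_2^2 .
\]
The last step is Schur's test, since the kernel of $\F_{2S}$ is at most twice that of $\F_S$. Cauchy--Schwarz now gives the asserted bound.

For general $\phi$, approximation by trigonometric polynomials of degree $N$ bounds the norm on $\ell^2$ by $C(N^{3d}+N^{-\alpha}\log S)$. Choose $N\sim(\log S)^{1/(6d)}$ and interpolate with $\ell^\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For fixed $L$ and $\lambda$ the kernels are bounded, so uniqueness follows from Gr\"onwall's inequality. For \eqref{eq:M} we may rescale time so that $T_*=1$. This replaces $(\lambda^{-2},B)$ by $(T_*\lambda^{-2},T_*B)$.

\subsection{Well-posedness with memory}

\begin{proof}[Proof of Theorem \ref{thm:wp}, part 1]
On the ball $\|W\|_{1/2,1}\le2A$, the map $P$ has Lipschitz constant $O((1+A)^2)$, and $P[0]=0$. By Lemma \ref{lem:mem}, the map $W\mapsto\win+\M P[W]$ preserves this ball and contracts it by the factor $1/2$, provided that, in the original variables,
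\begin{equation}\label{eq:time}
T_*\RR(T_*\lambda^{-2})(1+A)^2\le c .
\end{equation}
This follows from the hypotheses and Lemma \ref{lem:coll}(a). The contraction gives existence and the Lipschitz bound. Comparison with the zero solution bounds $W_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $\RR(\lambda^{-2})$ is bounded, then \eqref{eq:time} holds for a common $T_*\le1$. The preceding proof applies to complex data. Lemma \ref{lem:mem} on $[0,T]$ then gives $\|W_T-\win\|_\infty\le CT$.

Conversely, assume uniform well-posedness. By the implicit function theorem, the solution depends holomorphically on the data. Every constant $z$ is a stationary solution. Fix $k_0$, and let $u^{\rm in}$ be the indicator of $\{k_0\}$. The derivative of the solution at $z$ in the direction $u^{\rm in}$ solves
\[
u=u^{\rm in}+b\,\M\big(u(k_2)+u(k_3)-u(k_0)-u(k_1)\big),\qquad b=z(q+\theta z).
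\]
Cauchy's estimate gives $\|u_T-u^{\rm in}\|_\infty\lesssim T$ for $|z|\le A/2$. The solution $u$ is entire in $b$, and these values of $z$ cover a fixed disc around $b=0$. So the coefficient of $b$ in $u_T(k_0)$ is also $O(T)$. This coefficient equals
\[
T\,\F_{T\lambda^{-2}}\Big(B\big(u^{\rm in}(k_2)+u^{\rm in}(k_3)-u^{\rm in}(k_0)-u^{\rm in}(k_1)\big)\Big).
\]
The inner bracket vanishes on trivial quartets and is at most $-1$ on all others. The lower bound on the Fej\'er kernel gives $\RR(T_*\lambda^{-2})\lesssim1$. Finally, $\RR(\lambda^{-2})\le\max(1,T_*^{-1})\RR(T_*\lambda^{-2})$.

Now consider nearest neighbour hopping with $B=4$. Let $d\ge2$. If $y'$ is supported on the first coordinate and $y''$ on the others, then $\Omega=0$. There are $(L-1)(L^{d-1}-1)\ge L^d/4$ nontrivial quartets of this kind, so $\RR(S)\ge SL^{-d}$. If $d=1$ and $k_0=1/4$, then \eqref{eq:Om} gives $|\Omega|\lesssim|y|^3$. Counting the points with $0<y',y''\le cs^{-1/3}$ gives $\RR(S)\gtrsim\min(S^{1/3},L)$ for large $S$ and $L$.
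\end{proof}

\subsection{Long times, and the equation without memory}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
After increasing $\gamma$ slightly, we may assume that $\max(T_*,T_0)\lambda^{-2}\le L^\gamma$. In the H\"older case we may also decrease $\alpha$. Lemma \ref{lem:coll}(c) then makes \eqref{eq:K} locally well-posed in $C^\alpha$, with
\[
\|\D_\infty(BP[\overline W_t])\|_{C^\alpha}\lesssim(1+\|\overline W_t\|_\infty)^2\|\overline W_t\|_{C^\alpha}.
\]
By Gr\"onwall's inequality, $\overline W_t$ and $\partial_t\overline W_t$ remain bounded in $C^\alpha$ on $[0,T_*]$.

\emph{The equation with memory.} Rescale to $T_*=1$ and let $f=P[\overline W]$, which is $C^1$ in time. The difference $u=W-\overline W$ should solve
\begin{equation}\label{eq:u}
u=e+\M\big(P[\overline W+u]-P[\overline W]\big),\qquad e_T=\M f(T)-\int_0^T\D_\infty(Bf_t)\,dt .
\end{equation}
Integration by parts in time gives
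\[
e_T=T(\F_{T\lambda^{-2}}-\D_\infty)(Bf_0)+\int_0^T(T-t)(\F_{(T-t)\lambda^{-2}}-\D_\infty)(B\partial_tf_t)\,dt .
\]
In the H\"older case, Lemma \ref{lem:coll}(b) gives $\sup|e|\lesssim\lambda^c$. In the continuous case, approximate $Bf_0$ and $B\partial_tf$ uniformly by smooth functions. As the Fej\'er means are uniformly bounded, $\sup|e|\to0$. Lemma \ref{lem:mem} also gives $\|e\|_{3/4,1}\lesssim1$. By interpolation, $\|e\|_{1/2,1}\lesssim(\sup|e|)^{1/3}$.

Fix an integer $n$ and write $\|\cdot\|_{(j)}=\|\cdot\|_{1/2,j/n}$. Split a function $F$ with $F_0=0$ into $F_{\min(t,(j-1)/n)}$ and a remainder which vanishes up to time $(j-1)/n$. Since $\M$ is a convolution in time, Lemma \ref{lem:mem} gives
\[
\|\M F\|_{(j)}\le C\|F\|_{(j-1)}+Cn^{-1/2}\|F\|_{(j)}.
\]
On the set $\|u\|_{(n)}\le1$, the map $u\mapsto P[\overline W+u]$ is Lipschitz in each of these norms, with a constant independent of $j$ and $n$. On functions with $u_0=0$, define $\|u\|_*=\max_jN^{-j}\|u\|_{(j)}$. For large $n$ and $N$, independent of $L$ and $\lambda$, the right side of \eqref{eq:u} has Lipschitz constant $1/2$ on the ball $\|u\|_*\le N^{-n}$. For small $\lambda$ it preserves this ball. Hence \eqref{eq:u} has a solution with $\|u\|_{1/2,1}\le2N^n\|e\|_{1/2,1}$. This proves the assertions about \eqref{eq:M}.

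\emph{The equation without memory.} Let $S=T_0\lambda^{-2}$. As long as $\|u_t\|_\infty\le1$, expanding $P[\overline W+u]$ gives
\[
\partial_tu=m_tu+K_tu+e_t,\qquad\|e_t\|_\infty\lesssim S^{-c}+\|u_t\|_\infty^2\log S .
\]
Here $K_t$ is a sum of three operators as in Lemma \ref{lem:lin}. The function $m_t$ is $\D_S$ applied to a H\"older function, so it is bounded by Lemma \ref{lem:coll}(b). Fix this $c\le1$ and let $p=6/c$.

On any interval $[0,T]\subset[0,T_*]$ on which $\|u_t\|_\infty\le S^{-2c/3}$, we have $\|e_t\|_\infty\lesssim S^{-c}$. Gr\"onwall's inequality in $\ell^p$ gives
\[
\|u_t\|_p\lesssim S^{-c}\exp\big(C(\log S)^{1-c_p}\big)\lesssim S^{-c+\eps}.
\]
Hence $\|K_tu_t\|_\infty\lesssim S^{-5c/6+2\eps}$, and Gr\"onwall's inequality in $\ell^\infty$ gives $\|u_t\|_\infty\lesssim S^{-3c/4}$. For large $S$ this improves the assumed bound. By continuity, the solution exists on $[0,T_*]$ and obeys this estimate.

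\emph{Fermions.} We use the truncation argument of Dolbeault \cite{Do}, as in \cite{LMS}. For fermions,
\[
P[W]=(1-W_0)(1-W_1)W_2W_3-W_0W_1(1-W_2)(1-W_3).
\]
Replace $\overline W$ on the right side of \eqref{eq:K} by $\min(1,\max(0,\overline W))$. The resulting equation is globally Lipschitz. Its time derivative is nonnegative where $\overline W\le0$ and nonpositive where $\overline W\ge1$. So its global solution stays in $[0,1]$ and solves \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}, part 2]
Extend $\win$ and $\widehat V$ to $\T^d$ without increasing their $C^\alpha$ norms. Equation \eqref{eq:K} has a solution bounded by $3A/2$ on an interval which depends only on $A$ and $d$. The preceding argument for \eqref{eq:C} uses only these bounds and $S=T_0\lambda^{-2}\le L^\gamma$. It proves the claim for $S\ge S_0(d,\gamma,\alpha,A)$. For $S\le S_0$ the kernel is bounded by $S_0$, and Picard iteration applies after decreasing $T_*$.
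\end{proof}

\appendix
\section{Appendix: integrability of the Hessian determinant}

\begin{lemma}\label{lem:disc}
For $0<p<1/2$, the form \eqref{eq:Q} satisfies $\int_{\T^2}\int_{|h|\le1}|Q_z(h)|^{-2p}\,dh\,dz\lesssim_p1$, uniformly in $\vartheta$.
\end{lemma}
\begin{proof}
Let $\ell_1\ge\ell_2$ be the absolute values of the eigenvalues of $Q_z$, and let $t=(\ell_2/\ell_1)^{1/2}$. In principal axes,
\[
|Q_z(h)|\ge(\ell_1\ell_2)^{1/2}|h_2|\,\big||h_1|-t|h_2|\big| .
\]
So the inner integral is $O(|\disc Q_z|^{-p})$. Direct computation gives
\[
\disc Q_z=(x_1x_2x_3)^2\,\Theta,\qquad\Theta=\sum_ix_i^{-2}-2\sum_{i<j}(x_ix_j)^{-1}.
\]
By symmetry, it suffices to integrate over $|x_1|\le|x_2|\le|x_3|$, using $b_1,b_2$ as coordinates.

Suppose that some $x_j$ has the sign opposite to $x_1$, and let $k$ be the third index. Then
\[
\Theta=(x_1^{-1}+x_j^{-1}-x_k^{-1})^2+4|x_1x_j|^{-1}\ge x_3^{-2}.
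\]
Thus $|\disc Q_z|^{-p}\le|x_1x_2|^{-2p}$, which is integrable.

If all signs agree, put $X_i=|x_i|^{-1/2}$ and $Y=X_1-X_2-X_3$. Then
\[
\Theta=(X_1+X_2+X_3)(X_1+X_2-X_3)(X_1-X_2+X_3)\,Y .
\]
Hence $|\Theta|\ge X_1^2X_3|Y|\ge x_3^{-2}|Y|/X_2$, and $|\disc Q_z|\ge x_1^2x_2^2|Y|/X_2$. Fix $b_1$ and a dyadic range $|x_2|\sim\kappa$. Since $(|\sin b|^{-1/2})''\ge\frac12|\sin b|^{-5/2}$, we have $|\partial_{b_2}^2Y|\gtrsim\kappa^{-5/2}$ on the $O(1)$ relevant intervals. The set where $|Y|\le\tau X_2$ therefore has measure $O(\kappa\tau^{1/2})$. As $p<1/2$, this range contributes $O(|x_1|^{-2p}\kappa^{1-2p})$. Summing over $\kappa$ and integrating over $b_1$ completes the proof.
\end{proof}

\end{document}
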